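\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[On rank loci of noncommutative polynomials]{On the $F$-regularity of rank loci of noncommutative polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an irreducible noncommutative polynomial over an algebraically closed field. We prove that the tuples of $n\times n$ matrices at which $f$ has corank at least $k$ form a normal Gorenstein variety of codimension $k^2$, with ideal generated by minors, whenever $n\ge C(f)k$. This variety is strongly $F$-regular in every positive characteristic and has rational singularities in characteristic zero. The case $k=1$ already strengthens the irreducibility theorem of Helton, Klep and Vol\v{c}i\v{c} for free loci. We obtain the same conclusions for Brill--Noether loci of quiver representations and for eigenspace loci of word maps. In particular, the nullcone of a large multiple of a prehomogeneous dimension vector has rational singularities.
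\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field and let $f$ be an element of the free algebra $K\langle x_1,\dots,x_g\rangle$, or a square matrix over it. Evaluating $f$ on $n\times n$ matrices gives the \emph{rank loci}
\[
W_k(f)=\{X\in M_n^g \mid \dim\ker f(X)\ge k\}.
\]
For $f=x_1$ these are the generic determinantal varieties. The hypersurfaces $W_1(f)$ are the \emph{free loci} of \cite{KV17,HKV18}. Helton, Klep and Vol\v{c}i\v{c} \cite{HKV18,HKV22} proved, in characteristic zero, that $f$ is irreducible if and only if $\det f(X)$ is an irreducible polynomial for all large $n$.

This raises the problem of whether the rank loci of an irreducible $f$ have the other basic properties of generic determinantal varieties. Are they irreducible of codimension $k^2$? Do the minors generate their ideals? Are they normal, with rational singularities? Particular polynomials have been studied, such as the commutator \cite{Hul81}. For arbitrary irreducible $f$, to our knowledge, both the normality of $W_1(f)$ and the dimension of $W_k(f)$ for $k\ge2$ have been open. Eisenbud's theory of $1$-generic matrices \cite{Eis88} does not settle these questions, because the linear matrices that arise usually have generalized zeros.

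\subsection{$F$-regularity of rank loci}
We answer all three questions positively, and for several polynomials at once. Throughout the paper, $k_1,\dots,k_s$ are positive integers and
\[
k=\max_\sigma k_\sigma,\qquad e=k_1^2+\dots+k_s^2 .
\]
We consider the following property of a closed subscheme of a smooth affine variety.
\begin{itemize}
\item[$(*)$] It is integral, normal and Gorenstein of codimension $e$. It is strongly $F$-regular if $\operatorname{char}K>0$, and it has rational singularities if $\operatorname{char}K=0$.
\end{itemize}
For a square matrix $\Phi$ of size $N$, let $D_k(\Phi)$ be the ideal generated by its minors of size $N-k+1$. An \emph{atom} is the matrix version of an irreducible polynomial, and $d(f)$ is the least size of a linearization of $f$. The precise definitions are in section~\ref{pencils}.

\begin{theorem}\label{poly}
Let $f_1,\dots,f_s$ be atoms, no two of which are stably associated, and put $d=1+\sum_\sigma d(f_\sigma)$. If $n\ge 8d^{13}k$, then the subscheme of $M_n^g$ defined by $\sum_\sigma D_{k_\sigma}(f_\sigma(X))$ satisfies $(*)$.
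\end{theorem}

The bound is independent of the characteristic. We have not optimized its dependence on $d$, but the linear dependence on $k$ is necessary (Example~\ref{sharp}).

The main step is a degeneration of a linearization of $f(X)$ to a matrix that depends on $f$ only through its size. This matrix is built from many copies of one generic rectangular matrix, together with further rows of independent variables. After its rows are reordered, it is generic in a band around the diagonal, and its large minors have the same initial ideal as those of a generic matrix. We then find a minor $c$ such that inverting $c$ gives a regular ring, while adding $c$ to the ideal keeps the initial ideal square-free and Cohen--Macaulay. This way of proving $F$-rationality is due to Conca and Herzog \cite{CH97} for ladder determinantal rings, and Hsiao \cite{Hsi13} applied it to matrix Schubert varieties.

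\subsection{Quivers and word maps}
Let $Q$ be a finite quiver without oriented cycles, with Euler form $\langle\ ,\ \rangle$, and let $\beta$ be a dimension vector with positive entries. A representation $M\neq0$ is \emph{$\beta$-stable} if $\langle \dim M,\beta\rangle=0$ and $\langle\dim M',\beta\rangle>0$ for all subrepresentations $0\ne M'\ne M$. The condition $\dim\Hom(M,N)\ge k$ on $N\in\Rep(Q,n\beta)$ is a corank condition on the square matrix obtained by applying $\Hom(-,N)$ to a projective resolution of $M$ of length one. We give it the corresponding determinantal scheme structure.

\begin{theorem}\label{quiver}
Let $M_1,\dots,M_s$ be pairwise nonisomorphic $\beta$-stable representations. There is a constant $C$, independent of the $k_\sigma$, such that for $n\ge Ck$ the scheme
\[
\{N\in\Rep(Q,n\beta)\mid \dim\Hom(M_\sigma,N)\ge k_\sigma\text{ for all }\sigma\}
\]
satisfies $(*)$.
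\end{theorem}

Suppose that $\Rep(Q,\beta)$ has a dense orbit and $\operatorname{char}K=0$. For large $n$, Riedtmann and Zwara \cite{RZ03} proved that the nullcone of the semi-invariants on $\Rep(Q,n\beta)$ is an irreducible complete intersection. L\H{o}rincz \cite{Lor21} proved that it is reduced, and gave criteria for rational singularities in terms of Bernstein--Sato polynomials. Theorem~\ref{quiver} shows that it always has rational singularities for large $n$ (Corollary~\ref{nullcone}).

\begin{theorem}\label{word}
Let $w\neq1$ be a word of length $\ell$ in the free group of rank $g$ which is not a proper power. Let $\lambda_1,\dots,\lambda_s\in K^\times$ be distinct. If $n\ge 8(s\ell+2g)^{13}k$, then the subscheme of $GL_n^g$ defined by $\sum_\sigma D_{k_\sigma}(w(X)-\lambda_\sigma)$ satisfies $(*)$.
\end{theorem}

A related probabilistic result is due to Ernst-West, Puder and Seidel \cite{EPS24}. For such $w$, the number of fixed vectors of $w(X)$ over a fixed finite field has the same limiting distribution as for a uniformly random invertible matrix.

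\subsection{}
Sections~\ref{pencils} and~\ref{frat} collect the facts that we need about pencils, determinantal ideals and $F$-singularities. Section~\ref{mainsec} proves $(*)$ for homogeneous linear pencils. The three theorems above are deduced from that case in section~\ref{appl}.

\section{Pencils and determinantal ideals}\label{pencils}

A square matrix of size $d$ over the free algebra is {\bf full} if it is not the product of a $d\times(d-1)$ and a $(d-1)\times d$ matrix. An {\bf atom} is a full noninvertible matrix which is not a product of two noninvertible square matrices. The $1\times 1$ atoms are the irreducible polynomials. Square matrices $f$ and $f'$ are {\bf stably associated} if $f\oplus I=P(f'\oplus I')P'$, where $I,I'$ are identity matrices and $P,P'$ are invertible over the free algebra. In that case $D_k(f(X))=D_k(f'(X))$, and $f$ is an atom if and only if $f'$ is \cite[\S3.2]{Coh06}. By Higman's linearization \cite[\S5.8]{Coh06}, every $f$ is stably associated to a matrix with entries of degree at most one. We let $d(f)$ be the least size of such a matrix.

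A {\bf pencil} of size $d\geq1$ is a homogeneous linear matrix $L=\sum_i A_ix_i$ with $A_i\in M_d(K)$. For a tuple $X$ of matrices of a common size, possibly rectangular, $L(X)$ is the block matrix whose $(a,b)$ block is $\sum_i (X_i)_{ab}A_i$. The pencils $L$ and $PLP'$, with $P,P'\in GL_d(K)$, are called {\bf isomorphic}. We call $L$ {\bf stable} if $L\ne0$ and
\[
\dim\sum_iA_iU>\dim U\qquad\text{for all subspaces }0\ne U\ne K^d .
\]
Equivalently, $L$ is nonzero and is not isomorphic to a block triangular pencil with two square diagonal blocks of positive size. Hence the transpose of a stable pencil is stable.

\begin{lemma}\label{expand}
Let $L_\sigma=\sum_iA_{\sigma,i}x_i$, $1\le\sigma\le s$, be pairwise nonisomorphic stable pencils of sizes $d_\sigma$. Let $E=\bigoplus_\sigma M_{\kappa_\sigma\times d_\sigma}$, and let $A_i$ act on the $\sigma$th summand by right multiplication with $A_{\sigma,i}$. For a subspace $U\subseteq E$, put $U^+=\sum_iUA_i$. Then $\dim U^+\ge\dim U$. If equality holds, there are subspaces $U_\sigma\subseteq K^{\kappa_\sigma}$ such that $U$ consists of all tuples whose $\sigma$th member has its columns in $U_\sigma$ for every $\sigma$.
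\end{lemma}

\begin{proof}
Regard pencils as representations of the quiver with two vertices and $g$ parallel arrows, with weight $\theta(U,U')=\dim U'-\dim U$. The $\theta$-semistable representations form an abelian category whose simple objects are the stable pencils \cite{Kin94}. The pair $(E,E)$ is the direct sum of $\kappa_\sigma$ copies of the transpose of $L_\sigma$, for $1\le\sigma\le s$. It is semistable, which gives the inequality. If equality holds, $(U,U^+)$ is a subobject of this semisimple object. Schur's lemma then shows that it has the stated form.
\end{proof}

The next theorem collects classical facts. Part (1) follows from the Cohen--Macaulay and Gorenstein properties of determinantal rings of generic square matrices, together with the theorem on generic perfection. See \cite{HE71} and \cite[Theorem~3.5 and Corollary~8.9]{BV88}. Part (2) is in \cite{Stu90,HT92}.

\begin{theorem}\label{generic}
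Let $\Phi_\sigma$ be square matrices of sizes $N_\sigma\ge k_\sigma$ over a polynomial ring $S$ over a field. Suppose that $I=\sum_\sigma D_{k_\sigma}(\Phi_\sigma)$ is a proper ideal. By the \emph{generic case} we mean that all entries of all the $\Phi_\sigma$ are distinct variables.
\begin{enumerate}
\item We have $\hgt I\le e$. If $\hgt I=e$, then $S/I$ is Gorenstein, and the minimal free resolution of the generic case specializes to a resolution of $S/I$.
\item In the generic case, for a diagonal term order, $\ini(I)$ is generated by the diagonal terms of the defining minors. It is a square-free Cohen--Macaulay ideal of height $e$.
\end{enumerate}
\end{theorem}

\section{$F$-rationality and deformation}\label{frat}

A ring of positive characteristic is {\bf $F$-rational} if its parameter ideals are tightly closed. It is {\bf $F$-injective} if Frobenius acts injectively on its local cohomology at every maximal ideal. An $F$-finite domain $R$ is {\bf strongly $F$-regular} if, for each $c\ne0$, the $R$-linear map $R\to R^{1/q}$ sending $1$ to $c^{1/q}$ splits for some power $q$ of the characteristic.

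\begin{theorem}\label{ffacts}
Let $R$ be a finitely generated, positively graded Cohen--Macaulay algebra over a perfect field of positive characteristic. Let $c\in R$ be a homogeneous nonzerodivisor of positive degree.
\begin{enumerate}
\item If $R[1/c]$ is regular and $R/cR$ is $F$-injective, then $R$ is $F$-rational \textup{(\cite{FW89}, \cite[Theorem~1.2]{CH97})}.
\item If $R/cR$ is $F$-rational, then so is $R$ \cite[Theorem~4.2]{HH94}.
\item If $R$ is Gorenstein and $F$-rational, then it is a strongly $F$-regular normal domain. Strong $F$-regularity passes to localizations and to direct summands \cite{HH89,HH94}.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[\S2]{CH97}}]\label{finj}
Let $I$ be a homogeneous ideal of a polynomial ring $S$ over a perfect field of positive characteristic. If $\ini(I)$ is square-free and Cohen--Macaulay, then $S/I$ is $F$-injective.
\end{theorem}

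\begin{theorem}\label{zero}
The following hold in characteristic zero.
\begin{enumerate}
\item A scheme of finite type defined over $\mathbb Z$ has rational singularities if its reductions modulo all primes are $F$-rational \cite{Smi97}.
\item A scheme of finite type has rational singularities in a neighborhood of any effective Cartier divisor that has rational singularities \cite{Elk78}.
\end{enumerate}
\end{theorem}

\section{Rank loci of stable pencils are $F$-regular}\label{mainsec}

In this section $L_1,\dots,L_s$ are pairwise nonisomorphic stable pencils in $g$ variables, of sizes $d_1,\dots,d_s$. We put $d=\sum_\sigma d_\sigma$ and $m=d^4$.

Stability is used only in the first lemma. Its proof is a dimension count of the kind used by Crawley-Boevey \cite{CB96} to compute generic dimensions of $\Hom$ spaces.

\begin{lemma}\label{tall}
Let $j\in\{1,2\}$. There are a tuple $T\in M_{(m+j)\times m}^g$ and matrices $P_\sigma\in GL_{d_\sigma(m+j)}(K)$ with the following properties.
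\begin{enumerate}
\item $P_\sigma L_\sigma(T)=\begin{pmatrix}I_{d_\sigma m}\\0\end{pmatrix}$ for every $\sigma$.
\item Let $\pi_\sigma$ consist of the last $jd_\sigma$ rows of $P_\sigma$. Then the linear map
\[
M_{(m+j)\times1}^g\longrightarrow\bigoplus_\sigma M_{jd_\sigma\times d_\sigma},\qquad \xi\longmapsto(\pi_\sigma L_\sigma(\xi))_\sigma,
\]
is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{expand} with $\kappa_\sigma=jd_\sigma$, and put $h=\dim E=j\sum d_\sigma^2\le2d^2$. Consider tuples $\pi=(\pi_\sigma)$, where $\pi_\sigma$ is a $\kappa_\sigma\times d_\sigma(m+j)$ matrix of rank $\kappa_\sigma$. Cut each $\pi_\sigma$ into $m+j$ blocks of width $d_\sigma$. The $a$th blocks together form an element $u_a\in E$. Let $U$ be the span of the $u_a$. The map in (2) is $\xi\mapsto\sum_{i,a}(\xi_i)_au_aA_i$, so its image is $U^+$. The columns of $\pi_\sigma$ span $K^{\kappa_\sigma}$. Therefore Lemma~\ref{expand} shows that either $U=U^+=E$ or $\dim U^+>\dim U$.

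Let $\mathbb A=M_{(m+j)\times m}^g$. Let $\Gamma$ be the set of pairs $(T,\pi)$ with $\pi_\sigma L_\sigma(T)=0$ for all $\sigma$, and let $\Gamma_u$ be the part where $\dim U=u$. The tuples $\pi$ with $\dim U=u$ form a set of dimension at most $u(h-u)+u(m+j)$. For fixed $\pi$, each of the $m$ columns of $T$ is subject to $\dim U^+$ independent linear conditions. Since $u(h-u)\le h^2/4\le m$, we obtain
\[
\dim\Gamma_u\le\dim\mathbb A+u(h-u)+uj-m<\dim\mathbb A+hj\qquad(u<h),
\]
and $\dim\Gamma_h\le\dim\mathbb A+hj$.

The group $\prod_\sigma GL_{\kappa_\sigma}$ has dimension $hj$ and acts freely on the fibers of $\Gamma_u\to\mathbb A$. So $\Gamma_u$ does not dominate $\mathbb A$ for $u<h$. The fiber of $\Gamma$ over a general $T$ thus lies in $\Gamma_h$ and has dimension at most $hj=\sum\kappa_\sigma^2$.

On the other hand, the left kernel of $L_\sigma(T)$ has dimension $\nu_\sigma\ge\kappa_\sigma$. So this fiber is nonempty of dimension $\sum\kappa_\sigma\nu_\sigma$. It follows that $\nu_\sigma=\kappa_\sigma$, that is, $L_\sigma(T)$ is injective. Choose $\pi$ in the fiber, and form $P_\sigma$ by placing a left inverse of $L_\sigma(T)$ above $\pi_\sigma$. Then $P_\sigma$ is invertible, (1) holds, and (2) holds because $U^+=E$.
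\end{proof}

From now on $X$ is a $g$-tuple of generic $n\times n$ matrices and $S=K[X]$. We write $Y^{\oplus r}$ for the block diagonal matrix with $r$ copies of $Y$.

\begin{lemma}\label{normalform}
Suppose $n\ge8d^{13}k$. Put $N_\sigma=d_\sigma n$, $r_\sigma=d_\sigma m$ and $r=\sum r_\sigma$. There are positive integers $q,q'$ with
\begin{equation}\label{room}
q'-q\ge(2k+1)r,\qquad r_\sigma q'\le N_\sigma\quad\text{for all }\sigma,
\end{equation}
and linear coordinates on $M_n^g$ consisting of the entries of a $q\times q'$ matrix $Y$, the entries of $(N_\sigma-r_\sigma q)\times N_\sigma$ matrices $Z_\sigma$, and further variables $V$, with the following property. Invertible row and column operations over $K$ take $L_\sigma(X)$ to
\begin{equation}\label{form}
\begin{pmatrix}(\,Y^{\oplus r_\sigma}\ \ 0\,)+H_\sigma\\ Z_\sigma\end{pmatrix},
\end{equation}
where the entries of $H_\sigma$ are linear forms in $Z_1,\dots,Z_s$ and $V$.
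\end{lemma}

\begin{proof}
Since $n\ge m(m+1)$, we can write $n=\sum_{a=1}^q(m+j_a)$ with $j_a\in\{1,2\}$. Put $q'=\lfloor n/m\rfloor$. Then $r_\sigma q'\le N_\sigma$, and
\[
q'-q\ge\frac{n}{m(m+1)}-1\ge4kdm-1\ge(2k+1)r .
\]
Divide the rows of $X$ into consecutive groups of sizes $m+j_a$. Let $T^{(a)}$ and $P^{(a)}_\sigma$ be given by Lemma~\ref{tall} for $j=j_a$. Multiply the $a$th group of rows of $L_\sigma(X)$ by $P_\sigma^{(a)}$. In each group call the first $d_\sigma m$ rows \emph{upper} and the others \emph{lower}. Let $Z_\sigma$ be the matrix of all lower rows.

Apply Lemma~\ref{tall}(2) to each row group and each column of $X$ separately. It shows that the entries of $Z_1,\dots,Z_s$ are linearly independent linear forms.

For a $q\times q'$ matrix $Y=(y_{ab})$, let $X(Y)$ be the tuple whose $(a,b)$ block, of size $(m+j_a)\times m$, is $y_{ab}T^{(a)}$, and whose last $n-mq'$ columns vanish. By Lemma~\ref{tall}(1), all lower rows vanish at $X(Y)$, and the upper rows of the $a$th group become $(y_{a1}I_{r_\sigma}\ \cdots\ y_{aq'}I_{r_\sigma}\ \ 0)$. Up to permutations of rows and columns, the upper rows therefore form $(Y^{\oplus r_\sigma}\ \ 0)$. In particular, $Y\mapsto X(Y)$ is a linear embedding into the subspace $\{Z=0\}$. Choose coordinates $Y,Z,V$ in which $X(Y)$ is the point $(Y,0,0)$. This gives \eqref{form}.
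\end{proof}

We next study the matrices obtained from \eqref{form} by dropping $H_\sigma$. They are defined over $\mathbb Z$, and the following lemma holds over any perfect field.

\begin{lemma}\label{model}
Assume \eqref{room}, and put
\[
\Omega_\sigma=\begin{pmatrix}Y^{\oplus r_\sigma}\ \ 0\\ Z_\sigma\end{pmatrix},\qquad I_0=\sum_\sigma D_{k_\sigma}(\Omega_\sigma)\subseteq S=K[Y,Z,V].
\]
Then $\hgt I_0=e$. If $\operatorname{char}K>0$, then $S/I_0$ is $F$-rational.
\end{lemma}

\begin{proof}
\emph{Step 1: reordering the rows.}
There are $r$ copies of $Y$ in $\Omega_1,\dots,\Omega_s$ together. Assign to them distinct \emph{offsets} from the set $\{k+(2k+1)\nu\mid0\le\nu<r\}$. As $o$ runs over the offsets, the intervals $[o-k,o+k]$ are disjoint. By \eqref{room} they lie in $[0,q'-q]$.

Number the copies in $\Omega_\sigma$ by $\alpha=0,\dots,r_\sigma-1$, and let $o_\alpha$ be their offsets. Permute the rows of $\Omega_\sigma$ so that the entry $y_{ab}$ of copy $\alpha$ is in position
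\[
(i,j)=(\alpha q'+o_\alpha+a,\ \alpha q'+b).
\]
The rows of $Z_\sigma$ fill the remaining places. We have two observations.
\begin{itemize}
\item[(a)] The first $k$ rows of $\Omega_\sigma$ are rows of $Z_\sigma$.
\item[(b)] The entries of $\Omega_1,\dots,\Omega_s$ in positions $(i,j)$ with $|i-j|\le k$ are pairwise distinct variables.
\end{itemize}
Statement (a) holds because every offset is at least $k$. For (b), let $i=\alpha q'+o_\alpha+a$ with $1\le a\le q$, let $|i-j|\le k$, and put $b=j-\alpha q'$. Then $b-a\in[o_\alpha-k,o_\alpha+k]$. Hence $1\le b\le q'$, and the entry is $y_{ab}$. The difference $b-a$ determines the copy of $Y$, so no $y_{ab}$ occurs twice in these positions. The entries of the $Z_\sigma$ are distinct variables by definition.

\emph{Step 2: a term order.}
For a column $j$ of $\Omega_\sigma$, put $\gamma(j)=(\alpha q'+o_\alpha)j$ if the column meets copy $\alpha$ of $Y$, and $\gamma(j)=0$ if it meets no copy. Give the entry of $Z_\sigma$ in position $(i,j)$ the weight $ij-\gamma(j)$. Give $y_{ab}$ the weight $ab$. If $y_{ab}$ occurs in position $(i,j)$ as part of copy $\alpha$, then
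\[
ab=ij-\gamma(j)-a\alpha q',
\]
and the last term depends only on $i$. So every nonzero entry of $\Omega_\sigma$ has weight $ij-\gamma(j)-\rho(i)$, for some function $\rho$.

By the rearrangement inequality, if a minor of $\Omega_\sigma$ has nonzero diagonal entries, then its diagonal term is its unique term of largest weight. Fix a term order that compares first by degree and then by weight.

\emph{Step 3: the initial ideal.}
In a minor of size $N_\sigma-u$, the $l$th row index and the $l$th column index both lie in $[l,l+u]$. Its diagonal thus lies in the band $|i-j|\le u$. Let $J$ be generated by the diagonal terms of the minors defining $I_0$. Those from $\Omega_\sigma$ involve only positions with $|i-j|\le k_\sigma-1$. By (b) and Step~2, $J\subseteq\ini(I_0)$.

Also by (b), the generators of $J$ are, up to renaming variables, those of the generic initial ideal in Theorem~\ref{generic}(2). So $J$ is square-free and Cohen--Macaulay of height $e$. Hence $\hgt I_0\geq e$. By Theorem~\ref{generic}(1), equality holds, $S/I_0$ is Gorenstein, and its Hilbert series, written over $(1-t)^{\dim S}$, has the same numerator as in the generic case. The Hilbert series of $S/J$ has that numerator too. Therefore $\ini(I_0)=J$.

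\emph{Step 4: the element $c$.}
Let $c_\sigma$ be the minor of $\Omega_\sigma$ obtained by deleting the first $k_\sigma$ rows and the last $k_\sigma$ columns, and let $c=\prod_\sigma c_\sigma$. The diagonal of $c_\sigma$ consists of the positions with $i-j=k_\sigma$. By (b), $\ini(c)$ is a square-free monomial coprime to all generators of $J$. Thus $c$ is a nonzerodivisor on $S/I_0$, and
\[
\ini(I_0+(c))=J+(\ini c)
\]
is square-free and Cohen--Macaulay. In positive characteristic, $S/(I_0+(c))$ is then $F$-injective by Theorem~\ref{finj}.

Finally, write
\[
\Omega_\sigma=\begin{pmatrix}B_\sigma&Z'_\sigma\\ C_\sigma&B'_\sigma\end{pmatrix},\qquad \det C_\sigma=c_\sigma,
\]
with $Z'_\sigma$ of size $k_\sigma\times k_\sigma$. Over $S[1/c]$, the ideal $I_0$ is generated by the entries of the Schur complements $Z'_\sigma-B_\sigma C_\sigma^{-1}B'_\sigma$. By (a), the entries of $Z'_\sigma$ are variables that occur nowhere else in $\Omega_1,\dots,\Omega_s$. Eliminating them identifies $(S/I_0)[1/c]$ with a localization of a polynomial ring. Theorem~\ref{ffacts}(1) completes the proof.
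\end{proof}

\begin{theorem}\label{main}
Let $L_1,\dots,L_s$ be pairwise nonisomorphic stable pencils of total size $d$. If $n\ge8d^{13}k$, then the subscheme $W\subseteq M_n^g$ defined by $\sum_\sigma D_{k_\sigma}(L_\sigma(X))$ satisfies $(*)$.
\end{theorem}

\begin{proof}
Let $R$ be the coordinate ring of $W$, and use the coordinates of Lemma~\ref{normalform}. For a new variable $\varepsilon$, put
\[
\Omega_\sigma(\varepsilon)=\begin{pmatrix}(\,Y^{\oplus r_\sigma}\ \ 0\,)+\varepsilon H_\sigma\\ Z_\sigma\end{pmatrix},\qquad
A=S[\varepsilon]\Big/\sum_\sigma D_{k_\sigma}(\Omega_\sigma(\varepsilon)).
\]
Give $Y$ degree $2$, and give $Z$, $V$ and $\varepsilon$ degree $1$. Every row of $\Omega_\sigma(\varepsilon)$ is homogeneous, so $A$ is positively graded. We have $A/\varepsilon A=S/I_0$. Substituting $\varepsilon Y$ for $Y$ and dividing the upper rows by $\varepsilon$ gives
\begin{equation}\label{family}
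A[1/\varepsilon]\cong R[\varepsilon,\varepsilon^{-1}].
\end{equation}

By Lemma~\ref{model}, $\dim A\le\dim S-e+1$. Theorem~\ref{generic}(1) shows that equality holds and that $A$ is Gorenstein. So $\varepsilon$ is part of a homogeneous system of parameters of $A$, and is therefore a nonzerodivisor.

In positive characteristic, Lemma~\ref{model} and Theorem~\ref{ffacts}(2),(3) show that $A$ is strongly $F$-regular. In characteristic zero, $S/I_0$ has rational singularities by Lemma~\ref{model} and Theorem~\ref{zero}(1). By Theorem~\ref{zero}(2), $A$ has rational singularities near the vertex, and hence everywhere because it is positively graded.

In both cases $A$ is normal and positively graded, so it is a domain. Now \eqref{family} shows that $\dim R=\dim S-e$ and that $R$ has all the other properties in $(*)$.
\end{proof}

\begin{corollary}\label{open}
Let $L_1,\dots,L_s,G_1,\dots,G_u$ be pairwise nonisomorphic stable pencils of total size $d$, and let $n\ge8d^{13}k$. Let $W$ be defined by $L_1,\dots,L_s$ as in Theorem~\ref{main}. Then the open subset of $W$ where all $G_\tau(X)$ are invertible is nonempty, and so it satisfies $(*)$.
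\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $L_1,\dots,L_s,G_\tau$, with corank $1$ for $G_\tau$. It shows that $W\cap\{\det G_\tau(X)=0\}$ has codimension $e+1$. So this is a proper closed subset of the irreducible variety $W$.
\end{proof}

\begin{example}\label{sharp}
Let $d\ge2$, and let $A,B\in M_d(K)$ have no common invariant subspace other than $0$ and $K^d$. Then $L=I_dx_1+Ax_2+Bx_3$ is stable. For $1\le j\le n$, the triples $X$ with a common kernel of dimension at least $j$ form a variety of codimension $j(2n+j)$. On it $L(X)$ has corank at least $k=dj$. This codimension is less than $k^2$ as soon as $n<\frac{d^2-1}{2d}\,k$. So the factor $8d^{13}$ in Theorem~\ref{main} cannot be replaced by one that grows more slowly than linearly in $d$.
\end{example}

\section{Polynomials, quivers and words}\label{appl}

We use repeatedly that a scheme satisfies $(*)$ if its product with a product of general linear groups does.

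\begin{proof}[Proof of Theorem~\ref{poly}]
We may replace $f_\sigma$ by a stably associated matrix $A_{\sigma,0}+\sum_{i\ge1}A_{\sigma,i}x_i$ of size $d(f_\sigma)$. We claim that the pencil $L_\sigma=\sum_{i\ge0}A_{\sigma,i}x_i$ is stable. If not, then after constant changes of bases
\[
f_\sigma=\begin{pmatrix}f'&b\\0&f''\end{pmatrix}
=\begin{pmatrix}I&0\\0&f''\end{pmatrix}\begin{pmatrix}I&b\\0&I\end{pmatrix}\begin{pmatrix}f'&0\\0&I\end{pmatrix}
\]
with $f',f''$ square of positive size. Since $f_\sigma$ is an atom, one of $f',f''$ is invertible. Then $f_\sigma$ is stably associated to the other, which contradicts the minimality of $d(f_\sigma)$.

The $L_\sigma$ are pairwise nonisomorphic, since no two $f_\sigma$ are stably associated. None is isomorphic to the $1\times1$ pencil $x_0$, since atoms are not invertible. Apply Corollary~\ref{open} with $G_1=x_0$. The substitution $X_i\mapsto X_0^{-1}X_i$, $i\geq1$, identifies the resulting scheme with the product of $GL_n$ and the scheme in the theorem.
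\end{proof}

\begin{proof}[Proof of Theorem~\ref{quiver}]
For a vertex $x$, let $P_x$ be the projective representation with $\Hom(P_x,N)=N_x$. Let $a$ range over the paths of length at most one, with tail $ta$ and head $ha$. Each gives a map $a\colon P_{ha}\to P_{ta}$. A \emph{linear presentation} $(B,C)$ of $M$ is an exact sequence
\[
0\longrightarrow\bigoplus_xB_x\otimes P_x\xrightarrow{\ \sum_a\delta_a\otimes a\ }\bigoplus_xC_x\otimes P_x\longrightarrow M\longrightarrow0,
\]
with finite-dimensional spaces $B_x,C_x$ and linear maps $\delta_a\colon B_{ha}\to C_{ta}$. The standard projective resolution is an example. Write $\beta(C)=\sum_x\beta_x\dim C_x$, so that $\langle\dim M,\beta\rangle=\beta(C)-\beta(B)$.

Assume that $M$ is a direct sum, possibly empty, of $\beta$-stable representations. Then $\beta(B)=\beta(C)$, and $\langle\dim M',\beta\rangle\ge0$ for all $M'\subseteq M$. Let $\xi_a$ be a $\beta_{ha}\times\beta_{ta}$ matrix of variables. The presentation defines a pencil in these variables,
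\[
L\colon\bigoplus_x\Hom(C_x,K^{\beta_x})\longrightarrow\bigoplus_x\Hom(B_x,K^{\beta_x}),\qquad
\varphi\longmapsto\Big(\sum_{ha=x}\xi_a\varphi_{ta}\delta_a\Big)_x .
\]
Evaluating $L$ on $n\times n$ matrices amounts to replacing $\beta$ by $n\beta$.

For a subspace $U$ of the source, let $U^+$ be the sum of its images under the coefficient matrices of $L$. Put
\[
C'_x=\bigcap_{\varphi\in U}\ker\varphi_x,\qquad B'_x=\bigcap_{ha=x}\delta_a^{-1}(C'_{ta}).
\]
Since the entries of the $\xi_a$ are independent variables,
\begin{equation}\label{span}
U\subseteq\bigoplus_x\Hom(C_x/C'_x,K^{\beta_x}),\qquad U^+=\bigoplus_x\Hom(B_x/B'_x,K^{\beta_x}).
\end{equation}
The pair $(B',C')$ is a linear presentation of a representation $M'$ that maps to $M$. By the snake lemma, the kernel of $M'\to M$ embeds in $\bigoplus_x(B_x/B_x')\otimes P_x$, so it is projective. A nonzero projective $P$ has $\langle\dim P,\beta\rangle>0$. Hence
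\begin{equation}\label{ineq}
\dim U^+-\dim U\ \ge\ \beta(C')-\beta(B')=\langle\dim M',\beta\rangle\ \ge\ 0 .
\end{equation}
If $\dim U^+=\dim U$, then the inclusion in \eqref{span} is an equality and $M'\to M$ is injective.

Now let $M=M_\sigma$. Choose the presentation with $\beta(C)$ minimal, and call its pencil $L_\sigma$. If $\dim U^+=\dim U$, then $M'=M$ or $M'=0$ by stability. In the first case $(B',C')$ presents $M$, and in the second $(B/B',C/C')$ does. Minimality gives $C'=C$ or $C'=0$, so $U$ is zero or the whole source. Together with \eqref{ineq}, this shows that $L_\sigma$ is stable.

For each vertex $x$, the identity $P_x\to P_x$ is a linear presentation of $0$. Its pencil $G_x$ is the generic matrix attached to the trivial path at $x$, which is stable.

We claim that the $L_\sigma$ and the $G_x$ are pairwise nonisomorphic. Suppose that two of them are isomorphic, and consider the direct sum of their presentations. Let $U$ be the graph of the isomorphism between the sources. Then $U^+$ is the graph of the isomorphism between the targets, so $\dim U^+=\dim U$. Equality in \eqref{span} now shows that each $C'_x$ and each $B'_x$ is the graph of an isomorphism. Thus $(B',C')$ projects isomorphically onto both presentations. No two of our presentations are isomorphic, so the claim follows.

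Apply Corollary~\ref{open} to the $L_\sigma$ and the $G_x$. Where the $G_x$ are invertible, put $N(a)=G_{ha}^{-1}\xi_a$ for every arrow $a$. Multiplying the $x$th group of rows of $L_\sigma$ by $G_x^{-1}$ gives the matrix obtained by applying $\Hom(-,N)$ to the presentation of $M_\sigma$. So the scheme in Corollary~\ref{open} is the product of $\prod_xGL_{n\beta_x}$ and the scheme in the theorem.
\end{proof}

\begin{corollary}\label{nullcone}
Suppose that $\operatorname{char}K=0$ and that $\Rep(Q,\beta)$ has a dense orbit. For all large $n$, the subscheme of $\Rep(Q,n\beta)$ defined by the nonconstant semi-invariants is a normal complete intersection with rational singularities.
\end{corollary}

\begin{proof}
Let $N$ lie in the dense orbit. Let $M_1,\dots,M_s$ be the simple objects of the category of representations $M$ with $\Hom(M,N)=\Ext^1(M,N)=0$. This category is the same for $N^{\oplus n}$. By Schofield \cite{Sch91}, the determinants attached to the $M_\sigma$ generate the ring of semi-invariants on $\Rep(Q,n\beta)$. We may assume $s\geq1$.

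If $M'\subseteq M_\sigma$, then $\Ext^1(M',N)=0$, so $\langle\dim M',\beta\rangle=\dim\Hom(M',N)\ge0$. If equality holds, $M'$ belongs to the category, so it is $0$ or $M_\sigma$. Hence $M_\sigma$ is $\beta$-stable. Apply Theorem~\ref{quiver} with all $k_\sigma=1$.
\end{proof}

For words we use the stacking lemma of Louder and Wilton \cite{LW17}: an immersed circle in a finite graph $\Theta$ which is not a proper power lifts to an embedded circle in $\Theta\times\mathbb R$.

\begin{proof}[Proof of Theorem~\ref{word}]
We may assume that $w=a_\ell\cdots a_1$ is cyclically reduced, with letters $a_j\in\{x_i^{\pm1}\}$. Introduce $2g$ variables $y_i,z_i$. Put $(b_j,b'_j)=(y_i,z_i)$ if $a_j=x_i$, and $(b_j,b_j')=(z_i,y_i)$ if $a_j=x_i^{-1}$. For $\lambda\in K^\times$, let $L_\lambda$ be the pencil of size $\ell$ that sends $(v_1,\dots,v_\ell)$ to the vector with entries
\[
b_jv_j-b'_jv_{j+1}\quad(1\le j<\ell),\qquad b_\ell v_\ell-\lambda b'_\ell v_1 .
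\]
Where all $Y_i$ and $Z_i$ are invertible, put $X_i=Z_i^{-1}Y_i$. Row and column operations then take $L_\lambda(Y,Z)$ to $(w(X)-\lambda)\oplus I$. Moreover,
\begin{equation}\label{worddet}
\det L_\lambda(Y,Z)=\pm\det(w(X)-\lambda)\prod_j\det b'_j(Y,Z).
\end{equation}

We show that $L_\lambda$ is stable. Join row $j$ to column $j$ by an edge labeled $b_j$, and to column $j+1$ (modulo $\ell$) by an edge labeled $b_j'$. This gives a cycle of length $2\ell$. Adjacent edges have different labels, because $w$ is cyclically reduced. So the cycle immerses in the graph with two vertices joined by $2g$ labeled edges. It is not a proper power, because $w$ is not. The stacking lemma gives total orders on the columns and on the rows such that the edges with any one label form an order-preserving partial matching.

Call the highest index of a nonzero coordinate of a vector its \emph{lead}. Suppose that $v$ has lead $j$ and that an edge labeled $b$ joins column $j$ to row $i$. Then the coefficient matrix of $b$ sends $v$ to a vector with lead $i$. A subspace $U$ has exactly $\dim U$ leads, and a nonempty proper set of columns has more neighbors in the cycle than it has elements. This proves stability.

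If $L_\lambda$ and $L_\mu$ are isomorphic, then \eqref{worddet} shows that $\det(w(X)-\lambda)$ and $\det(w(X)-\mu)$ are proportional on $SL_3^g$. By Borel's theorem \cite{Bor83}, the map $w\colon SL_3^g\to SL_3$ is dominant. Comparing the coefficients of the two free parameters of a characteristic polynomial gives $\lambda=t\mu$ and $\lambda^2=t\mu^2$ for some $t\in K^\times$. Hence $\lambda=\mu$.

No $L_\lambda$ is isomorphic to one of the $1\times1$ pencils $y_i,z_i$. Apply Corollary~\ref{open} to $L_{\lambda_1},\dots,L_{\lambda_s}$, with these $2g$ pencils as the $G_\tau$. The resulting scheme is the product of $GL_n^g$ and the scheme in the theorem.
\end{proof}

\end{document}
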